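# A short proof of Olbrich's Hodge theorem for convex cocompact hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbrich proved that the cohomology of a convex cocompact hyperbolic manifold is a quotient of a finite-dimensional space of generalized invariant currents on the limit set. We give a short proof that uses no hyperfunctions, no scattering theory and no $L^2$-cohomology. It includes a proof of the meromorphic continuation of the extension map.

## 1. Introduction

Let $Y=\Gamma\backslash H^n$ be convex cocompact. Patterson conjectured that $H^p(Y,\mathbb C)$ is isomorphic to the space of closed $\Gamma$-invariant $(n-p)$-currents supported on the limit set. For compact $Y$ this follows from the Hodge theorem and Gaillard's work on the Poisson transform [G]. For $p>\frac{n+1}2$, Patterson and Lott [L] deduced it from results of Mazzeo and Phillips [MP].

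Olbrich showed that the conjecture fails in general and found a statement valid in all degrees $p\ge1$. This is the main theorem of [O1] (Theorem 7 there). The only complete proof I know is in [O2].

**What is new.** The theorem is Olbrich's; the contribution here is the proof. Each of the three long parts of the known argument is replaced by a short one.

1. The known proof obtains the extension map and the finiteness statements from the scattering theory of Bunke and Olbrich [BO]. We obtain both from one identity for a transfer operator (§3).
2. The known proof uses Malgrange's theorem, which solves $\Delta\eta=\omega$ with no control of growth. It must therefore redevelop the extension map for hyperfunctions, and then show that invariant hyperfunctions on the limit set are distributions. We solve the equation in forms of moderate growth (§4), which makes both steps unnecessary. In [O2, §1.2] this solvability is left open as apparently very difficult.
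3. For $p\ge\frac{n+1}2$ the known proof uses unitarity and $L^2$-methods. We use Stokes' formula on the compactification of $Y$ (§7).

The way the pieces are combined in §6 follows Olbrich. The estimate in §3 is the standard one for expanding maps [R], applied using Sullivan's expansion property [S]. Pollicott [P] used transfer operators for invariant currents of cocompact groups. Carleman estimates at infinity, of the kind used in §4, go back to Mazzeo [M].

Apart from standard analysis and geometry, we quote one result: Gaillard's theorem on $H^n$, stated in §5. It does not involve $\Gamma$, and the known proof uses it too. We do not treat the further results of [O1, O2], such as nontrivial coefficients.

## 2. The theorem

Let $X\subset\mathbb R^n$, $n\ge2$, be the ball model, $S=\partial X$, and $G=SO(1,n)_0$. Let $\Gamma\subset G$ be discrete and torsion-free, with limit set $\Lambda$, and put $\Omega=S\setminus\Lambda$. Assume that $\overline Y=\Gamma\backslash(X\cup\Omega)$ is compact. Its interior is $Y$ and its boundary is $B=\Gamma\backslash\Omega$. Fix $1\le p\le n$ and put
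$$q=p-1,\qquad a=2p-n-1 .$$

**Currents.** Let $\mathcal D_q$ be the dual of the space of smooth complex $q$-forms on $S$, that is, the space of currents of degree $n-p$. If $a=0$, the conformally invariant Hodge star $\star$ of $S$ splits it into eigenspaces $\mathcal D_q^+\oplus\mathcal D_q^-$. Put $\mathcal D=\mathcal D_q$ if $a\ne0$, and $\mathcal D=\mathcal D_q^\pm$, with either sign, if $a=0$. Define $\mathcal D(B)$ in the same way on $B$.

Write $|g'|$ for the conformal factor of $g\in G$ on $S$. For $s\in\mathbb C$, the group $G$ acts on $\mathcal D$ by
$$\langle\pi_s(g)T,\phi\rangle=\langle T,|g'|^s g^*\phi\rangle .$$
The usual action on currents is $\pi_0$.

**Generalized currents.** Let $V^k$ be the space of principal parts $\sum_{j=1}^kT_js^{-j}$ with $T_j\in\mathcal D$, and let $V=\bigcup_kV^k$. Write $\operatorname{pp}$ for the principal part at $s=0$. The group $G$ acts on $V$ by $T\mapsto\operatorname{pp}(\pi_s(g)T)$. Holomorphic germs in $s$ act in the same way, commuting with $G$.

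Let $I=V^\Gamma$, and let $I_\Lambda\subset I$ consist of the elements supported on $\Lambda$. Let $k_+$ be the least $k\ge1$ with $s^kI_\Lambda=0$. Thus $I_\Lambda\cap V^k=I_\Lambda$ for all $k\ge k_+$.

Let $C_\Lambda\subset\mathcal D$ be the space of $\pi_0(\Gamma)$-invariant currents supported on $\Lambda$, so that $I_\Lambda\cap V^1=s^{-1}C_\Lambda$. Let $Z_\Lambda\subset\mathcal D_q$ be the space of closed invariant currents supported on $\Lambda$.

**The extension map.** Suppose $B\ne\emptyset$. A metric in the conformal class of $B$ gives a smooth function $w>0$ on $\Omega$ with $w\circ\gamma=|\gamma'|w$ for $\gamma\in\Gamma$. Then $f\mapsto w^sf$ identifies $\mathcal D(B)$ with the $\pi_s(\Gamma)$-invariant currents of the same type on $\Omega$. For $\operatorname{Re}s>n-1$ define
$$\langle \operatorname{ext}_sf,\phi\rangle=\Big\langle f,\sum_{\gamma\in\Gamma}\gamma^*(w^s\phi)\Big\rangle_B .$$

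The series converges in $C^\infty$. Indeed, the orbit $\Gamma0$ stays away from any compact subset of $\Omega$. On such a subset the derivatives of $\gamma$ and of $\log|\gamma'|$ are therefore bounded uniformly in $\gamma$, and $\sum|\gamma'|^{n-1}$ converges uniformly by comparison of volumes. The definition gives
$$\pi_s(\gamma)\operatorname{ext}_sf=\operatorname{ext}_sf,\qquad(\operatorname{ext}_sf)|_\Omega=w^sf. \tag{1}$$

We continue $\operatorname{ext}_s$ meromorphically in §3. Let $k_-\ge0$ be the order of its pole at $0$, and put
$$E=\{\operatorname{pp}(\operatorname{ext}_sf_s): f_s\in\mathcal D(B)[s]\}\subset I_\Lambda .$$
If $B=\emptyset$, put $E=0$ and $k_-=0$.

**Theorem (Olbrich).**

(i) *The space $I_\Lambda$ is finite-dimensional, $k_+\le k_-+1$, and the Poisson transform induces an isomorphism $I_\Lambda/E\cong H^p(Y,\mathbb C)$.*

(ii) *If $p\ge\frac{n+1}2$, then $E=0$, $k_+=1$, and the Poisson transform induces isomorphisms $C_\Lambda\cong H^p(Y,\mathbb C)$ and $Z_\Lambda\cong H^p(Y,\mathbb C)$.*

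In the notation of [O1], take $\sigma=\sigma^{n-p}_{p-1-\rho}$ or $\sigma_0^\pm$, and $\lambda=p-1-\rho+s$. Then
$$I_\Lambda\cap V^k={}^\Gamma C^{-\infty}(\Lambda,V^k(\sigma)),\qquad k_+=l(p),\qquad E=E^+_\Lambda(\sigma).$$
There $f_s$ may have hyperfunction coefficients. This changes neither $k_-$ nor $E$, since the polar coefficients of the extension map are continuous and of finite rank, and distributions are dense in hyperfunctions.

## 3. A transfer operator

The Busemann function
$$b(x,\xi)=\log\frac{1-|x|^2}{|x-\xi|^2}\qquad(x\in X,\ \xi\in S)$$
satisfies
$$b(gx,g\xi)=b(x,\xi)-\log|g'(\xi)|. \tag{2}$$

Choose a compact set $K\subset X\cup\Omega$ with $\Gamma K=X\cup\Omega$. Then $b$ is bounded above on $(K\cap X)\times\Lambda$. Given $\xi\in\Lambda$, let $x$ tend radially to $\xi$, and choose $\gamma\in\Gamma$ with $\gamma x\in K$. Since $b(x,\xi)\to\infty$, formula (2) gives $|\gamma'(\xi)|\to\infty$.

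By compactness of $\Lambda$, there are $g_1,\dots,g_N\in\Gamma$ and smooth functions $0\le\chi_i\le1$ on $S$ such that $|(g_i^{-1})'|\ge2$ on $\operatorname{supp}\chi_i$, and $\chi=\sum\chi_i$ equals $1$ near $\Lambda$. Put
$$L_s=\sum_i\chi_i\,\pi_s(g_i).$$
The identity we need is
$$(1-L_s)T=(1-\chi)T+\sum_i\chi_i\,\big(T-\pi_s(g_i)T\big). \tag{3}$$

**Lemma 1.** *The inverse $R_s=(1-L_s)^{-1}$ on $\mathcal D$ is meromorphic in $s\in\mathbb C$, with polar coefficients of finite rank.*

*Proof.* The operator $L_s$ is the transpose of
$$M_s\phi=\sum_i|g_i'|^sg_i^*(\chi_i\phi).$$
This is an entire family of operators on $q$-forms of class $C^m$, $m\ge1$, with the norm $\|\phi\|_m=\sum_{j\le m}\sup|\nabla^j\phi|$.

On the support of the $i$-th summand we have $|g_i'|\le\frac12$. Its $m$-th covariant derivative is $|g_i'|^sg_i^*(\chi_i\nabla^m\phi)$ plus terms with fewer derivatives of $\phi$. The pullback in this leading term multiplies norms by $|g_i'|^{m+q}$. Choose $m_0\ge1$ with $N2^{-m_0}\le\frac12$. On the half-plane $\operatorname{Re}s>m_0-m$ we get
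$$\|M_s\phi\|_m\le\tfrac12\|\phi\|_m+C_{m,s}\|\phi\|_{m-1},$$
and therefore
$$\|\phi\|_m\le2\|(1-M_s)\phi\|_m+2C_{m,s}\|\phi\|_{m-1}.$$

The inclusion $C^m\subset C^{m-1}$ is compact, so $1-M_s$ has finite-dimensional kernel and closed range. For large real $s$ it is invertible, since $\|M_s\|=O(s^m2^{-s})$. By constancy of the index it is Fredholm on the whole half-plane. The analytic Fredholm theorem gives a meromorphic inverse there, with polar coefficients of finite rank.

The inverses for different $m$ agree on smooth forms, which are dense. So the orders of the poles and the ranks of the polar coefficients do not depend on $m$. Every current on $S$ has finite order, and transposition proves the lemma on $\mathcal D_q$. If $a=0$, all these operators commute with $\star$. ∎

**Proposition 2.** *The family $\operatorname{ext}_s$ continues meromorphically to $\mathbb C$, with polar coefficients of finite rank, and satisfies (1). The space $I_\Lambda$ is finite-dimensional; in particular $k_+<\infty$.*

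*Proof.* The function $1-\chi$ has compact support in $\Omega$. For large $\operatorname{Re}s$, (1) and (3) give
$$\operatorname{ext}_sf=R_s\big((1-\chi)w^sf\big).$$
This is the continuation, and (1) persists by analyticity.

Let $T\in I_\Lambda$, regarded as a Laurent polynomial in $s$. The right side of (3) is then a holomorphic family $F_s$, and $T=R_sF_s$. Hence the pole order of $T$ is at most that of $R_s$ at $0$. Moreover, the coefficients of $T$ lie in the sum of the ranges of the polar coefficients of $R_s$, which is finite-dimensional. ∎

## 4. The Laplacian on forms of moderate growth

A smooth form on $X$ or $Y$ is *moderate* if it and each of its covariant derivatives grow at most exponentially in the distance from a base point. The rate may depend on the order of the derivative. A form on $Y$ is moderate exactly when its lift to $X$ is. For harmonic forms it suffices to bound the form itself, by interior elliptic estimates on $X$.

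In this section $B\ne\emptyset$. Let $\mathbf g$ be the hyperbolic metric. Choose a defining function $0\le t\le1$ of $B$, so that $\bar{\mathbf g}=t^2\mathbf g$ is a smooth metric on $\overline Y$, and put $r=-\log t$. As usual, we arrange $|dr|_{\mathbf g}=1$ near $B$ by solving a noncharacteristic first-order equation [GL, Lemma 5.2].

In half-space coordinates $(y,z)$ near a point of $B$, the function $r+\log y$ is smooth up to $y=0$. Hence
$$\operatorname{Hess}r=\mathbf g-dr^2+O(t),\qquad\nabla^3r=O(1). \tag{4}$$
A form on $Y$ is moderate exactly when, in the charts of $\overline Y$, each derivative of its coefficients is bounded by a power of $1/t$.

**Lemma 3.** *Every class in $H^p(Y,\mathbb C)$ has a representative that is smooth on $\overline Y$. An exact form on $Y$ that is moderate, or smooth on $\overline Y$, has a primitive of the same kind.*

*Proof.* In a collar of $B$ let $W=\beta(t)\partial_t$, where $\beta\ge0$ is a cutoff with $\beta(0)=1$. Let $F_\theta$, $\theta\ge0$, be its flow. For closed $\omega$,
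$$\omega=F_1^*\omega-d\int_0^1F_\theta^*\iota_W\omega\,d\theta .$$
The integral preserves both kinds of forms, since $t\circ F_\theta\ge t$. Since $F_1(\overline Y)\subset Y$, the pullback by $F_1$ of any smooth form on $Y$ is smooth on $\overline Y$. Apply this to $\omega$ for the first claim, and to any primitive of $\omega$ for the second. ∎

**Proposition 4.** *The Laplacian $\Delta=d\delta+\delta d$ is surjective on the moderate forms of each degree on $Y$.*

*Proof.* All norms are $L^2$-norms.

*Step 1: an estimate near infinity.* Choose $U=\{r>r_0\}$ on which $|dr|=1$ and $\operatorname{Hess}r\ge\frac12\mathbf g-dr^2$. We claim that there is $\tau_0$ such that
$$\|e^{\tau r}u\|\le\|e^{\tau r}\Delta u\|\qquad(u\in C_c^\infty(U),\ \tau\ge\tau_0). \tag{5}$$

Let $\nu=\operatorname{grad}r$. The operator $D=\nabla_\nu+\frac12\operatorname{div}\nu$ is skew-symmetric. In constant curvature, $\Delta=\nabla^*\nabla+\kappa$ with $\kappa$ a real constant. Put $v=e^{\tau r}u$ and $f=e^{\tau r}\Delta u$. Then
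$$f=\nabla^*\nabla v+(\kappa-\tau^2)v+2\tau Dv. \tag{6}$$
The constants below are independent of $\tau\ge1$.

Pair (6) with $Dv$ and integrate by parts. The commutator $\nabla Dv-D\nabla v$ is $\operatorname{Hess}r$ applied to $\nabla v$, plus curvature and $d(\operatorname{div}\nu)$ terms, which are $O(|v|)$ by (4). Skew-symmetry of $D$ gives
$$\operatorname{Re}(f,Dv)=\int\operatorname{Hess}r(\nabla v,\nabla v)+2\tau\|Dv\|^2+O(\|v\|\|\nabla v\|).$$
The integral is at least $\frac12\|\nabla v\|^2-\|\nabla_\nu v\|^2$. Also $\|\nabla_\nu v\|^2\le2\|Dv\|^2+C\|v\|^2$ and $\|Dv\|\le\|\nabla v\|+C\|v\|$. It follows that
$$\|\nabla v\|^2\le C(\|f\|^2+\|v\|^2).$$
Pairing (6) with $v$ now gives
$$(\tau^2-\kappa)\|v\|^2=\|\nabla v\|^2-\operatorname{Re}(f,v)\le C(\|f\|^2+\|v\|^2).$$
This proves (5).

*Step 2: a global estimate.* For each $\tau\ge\tau_0$ there is $j\in\mathbb N$ such that
$$\|e^{\tau r}u\|\le j\,\|e^{jr}\Delta u\|\qquad(u\in C_c^\infty(Y)). \tag{7}$$
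Otherwise there are $u_j\in C_c^\infty(Y)$ with $\|e^{\tau r}u_j\|=1$ and $\|e^{jr}\Delta u_j\|<1/j$. By elliptic estimates and Rellich's theorem, a subsequence converges in $H^1_{\rm loc}$ to a harmonic form $u$.

Choose a smooth $\psi$ supported in $U$ and equal to $1$ on some set $\{r\ge r_1\}$. For every $\sigma\ge\tau_0$, estimate (5) applied to $\psi u_j$ gives
$$\|e^{\sigma r}\psi u\|\le\limsup_j\|e^{\sigma r}\psi u_j\|\le e^{\sigma r_1}\|[\Delta,\psi]u\|. \tag{8}$$
Letting $\sigma\to\infty$ shows that $u=0$ on $\{r>r_1\}$. Harmonic forms are real analytic, so $u=0$ on $Y$. Now (8) with $\sigma=\tau$ gives $\|e^{\tau r}\psi u_j\|\to0$. Since $1-\psi$ has compact support, $\|e^{\tau r}u_j\|\to0$, a contradiction.

*Step 3: duality.* Given a moderate $\omega$, choose $\tau\ge\tau_0$ with $e^{-\tau r}\omega\in L^2$. By (7), the functional $e^{jr}\Delta u\mapsto(u,\omega)$, $u\in C_c^\infty(Y)$, is well defined and $L^2$-bounded. The Riesz theorem gives $\eta\in e^{jr}L^2$ with $\Delta\eta=\omega$. The injectivity radius of $Y$ is positive, so interior elliptic estimates on balls of a fixed radius show that $\eta$ is moderate. ∎

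## 5. The Poisson transform

For fixed $x$, define a $q$-form $\theta_q$ on $S$, with values in $\Lambda^qT_x^*X$, by
$$\theta_q(v_1,\dots,v_q)=d_x(v_1b)\wedge\dots\wedge d_x(v_qb),\qquad v_i\in T_\xi S,$$
with $\theta_0=1$. For $T\in\mathcal D_q$ put
$$Q_sT=\langle T,e^{sb}\theta_q\rangle,\qquad P_sT=\langle T,e^{sb}\,d_xb\wedge\theta_q\rangle .$$
These are forms on $X$ of degrees $q$ and $p$. They are moderate, locally uniformly in $s$, because $T$ has finite order and $|x-\xi|\ge1-|x|$. By (2), both maps are equivariant for $\pi_s$.

Fix $\xi$ and an oriented orthonormal basis $(v_i)$ of $T_\xi S$. The functions $y=e^b$ and $z_i=v_ib=2\langle x,v_i\rangle/|x-\xi|^2$ are the standard half-space coordinates that send $\xi$ to infinity. The components of the two kernels are thus $y^sdz_A$ and $y^{s-1}dy\wedge dz_A$, for multi-indices $A$ of length $q$. Computing with the metric $y^{-2}(dy^2+dz^2)$ gives
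$$dQ_s=sP_s,\qquad dP_s=0,\qquad\delta P_s=-(s+a)Q_s,\qquad\Delta P_s=-s(s+a)P_s. \tag{9}$$

If $a=0$, then $*(y^{s-1}dy\wedge dz_A)=y^s\star dz_A$ up to a fixed sign. So there is a constant $c\ne0$ with
$$*P_sT=\pm c\,Q_sT\qquad(T\in\mathcal D_q^\pm). \tag{10}$$

Finally, let $\partial$ be the transpose of $d$ on $S$. For $q\ge1$ we have $d_\xi(d_xb\wedge\theta_{q-1})=q\,\theta_q$, and hence
$$P_0\,\partial T=q\,Q_0T. \tag{11}$$

Let $\mathcal H^j(X)$ be the space of closed and coclosed moderate $j$-forms on $X$. Gaillard's transform $\Phi$ is the equivariant map from currents of degree $j$ on $S$ to $j$-forms on $X$ given, up to a constant, by
$$\langle(\Phi T)(0),\alpha\rangle=\int_ST\wedge\star(\alpha|_S)$$
for constant $j$-forms $\alpha$ on $\mathbb R^n$.

**Gaillard's theorem** ([G, Théorème 3]; see also [L, §1]). *For $1\le j\le n-1$, the map $\Phi$ is a bijection from the exact currents of degree $j$ onto $\mathcal H^j(X)$.*

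At $x=0$ we have $d_xb=2\langle\xi,dx\rangle$ and $d_x(vb)=2\langle v,dx\rangle$. So $P_0$ is a nonzero multiple of $*\Phi$ at the origin, and hence everywhere by equivariance.

Let $Z_q\subset\mathcal D_q$ be the space of closed currents, where for $q=0$ we require $\langle T,1\rangle=0$. For $q<n-1$ these are the exact currents, and for $q=n-1$ they are the constants. Therefore
$$P_0:Z_q\to\mathcal H^{q+1}(X)\ \text{ is bijective for }0\le q\le n-1. \tag{12}$$
By (11) and (12), or directly when $q=0$,
$$Q_0:\mathcal D_q\to\mathcal H^q(X)\ \text{ is onto, with kernel }Z_q. \tag{13}$$

Define equivariant maps on $V$ by
$$PT=\operatorname{Res}_{s=0}P_sT,\qquad QT=\operatorname{Res}_{s=0}Q_sT .$$
The map $P$ is the Poisson transform of the theorem; on $V^1=s^{-1}\mathcal D$ it is $P_0$. Let $\mathcal Z(X)$ and $\mathcal Z(Y)$ be the spaces of closed moderate $p$-forms killed by some power of $\Delta$.

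**Lemma 5.** *The map $P:V\to\mathcal Z(X)$ is bijective. Hence so is $P:I\to\mathcal Z(Y)$.*

*Proof.* On closed $p$-forms put $\mathcal A=\Delta$ if $a\ne0$, and $\mathcal A=d*$ if $a=0$. In the latter case $\mathcal A^2=\pm\Delta$. By (9) and (10), $\mathcal AP=P\mu$, where $\mu(s)$ is a polynomial with a simple zero at $0$.

We first show that $P_0$ maps $\mathcal D$ bijectively onto $\mathcal Z(X)\cap\ker\mathcal A$. If $P_0T=0$, then $Q_0T=0$ by (9) or (10), so $T=0$ by (13) and (12). Now let $\omega\in\mathcal Z(X)\cap\ker\mathcal A$.

- If $a\ne0$, then $\delta\omega\in\mathcal H^q(X)$. By (13), $\delta\omega=-aQ_0T$ for some $T$. Then $\omega-P_0T\in\mathcal H^p(X)=P_0Z_q$.
- If $a=0$, then $\omega\in\mathcal H^p(X)$, so $\omega=P_0(T^++T^-)$ with $T^++T^-\in Z_q$. By (13) and (10), $P_0T^+=P_0T^-$. Thus $\omega=P_0(2T^\pm)$.

If $T\in V$ has a pole of exact order $k\ge1$, then $\mathcal A^{k-1}PT=\mu'(0)^{k-1}P_0T_k\ne0$. So $P$ is injective.

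For surjectivity, let $\mathcal A^k\omega=0$ and use induction on $k$. Write $\mathcal A\omega=PT'$. Multiplication by $\mu$ is onto on $V$, so $T'=\mu T$ for some $T$. Then $\omega-PT\in\mathcal Z(X)\cap\ker\mathcal A=P_0\mathcal D$. ∎

## 6. Proof of part (i)

Define $h:I\to H^p(Y,\mathbb C)$ by $h(T)=[PT]$. By (9), $P(sT)=dQT$, so
$$sI\subset\ker h. \tag{14}$$
If $B=\emptyset$, then $I=I_\Lambda$, and $h$ is bijective by Lemma 5 and the Hodge theorem. Then (14) gives $k_+=1$. Assume now that $B\ne\emptyset$.

*The map $h$ is onto.* By Lemma 3, a class has a moderate representative $\omega$. By Proposition 4, $\omega=\Delta\eta$ with $\eta$ moderate. The representative $\omega-d\delta\eta=\delta d\eta$ is closed and coclosed, so it lies in $\mathcal Z(Y)=PI$.

*We have $\ker h\subset s^kI$ for every $k$.* Suppose $PT$ is exact. Lemma 3 and Proposition 4 give a moderate $\zeta$ with $PT=d\Delta^k\zeta=\Delta^kd\zeta$. Then $d\zeta\in\mathcal Z(Y)$, so $d\zeta=PT'$ with $T'\in I$. By (9) and injectivity of $P$, we get $T=(-s(s+a))^kT'$.

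*Moving the support to $\Lambda$.* Put
$$J=\{\operatorname{pp}(\operatorname{ext}_sf_s):f_s\in\mathcal D(B)[s,s^{-1}]\}\subset I .$$
Clearly $sJ=J$. By (1), the restriction of $\operatorname{pp}(\operatorname{ext}_sf_s)$ to $\Omega$ is $\operatorname{pp}(w^sf_s)$. This vanishes exactly when $f_s$ is a polynomial, so $J\cap I_\Lambda=E$.

For $T\in I$, the coefficients of $f_s=\operatorname{pp}(w^{-s}T|_\Omega)$ are $\pi_0(\Gamma)$-invariant, so they lie in $\mathcal D(B)$. The difference $T-\operatorname{pp}(\operatorname{ext}_sf_s)$ vanishes on $\Omega$. Hence $I=I_\Lambda+J$.

Since $k_+<\infty$ by Proposition 2, we obtain
$$J=sJ\subset\ker h\subset s^{k_+}(I_\Lambda+J)=J .$$
Therefore
$$H^p(Y,\mathbb C)\cong I/J\cong I_\Lambda/E .$$
Finally, (14) gives $sI_\Lambda\subset E$, and $s^{k_-}E=0$ by definition. So $k_+\le k_-+1$. ∎

## 7. Proof of part (ii)

Now $a\ge0$. If $B=\emptyset$, take $t=1$. Let $\mathcal H$ be the space of closed and coclosed $p$-forms on $Y$ that are smooth on $\overline Y$. On $p$-forms, the Hodge stars of $\mathbf g$ and $\bar{\mathbf g}$ satisfy
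$$*=t^{a+1}\,\bar* .$$

**Step 1: an exact form $\omega\in\mathcal H$ is zero.** By Lemma 3, $\omega=d\eta$ with $\eta$ smooth on $\overline Y$. The form $*\omega$ is closed, is smooth on $\overline Y$, and vanishes on $B$. So $\int_Y|\omega|^2=\int_B\bar\eta\wedge*\omega=0$.

**Step 2: $P_0C_\Lambda\subset\mathcal H$.** Let $T\in C_\Lambda$, $\omega=P_0T$ and $u=Q_0T$. Both forms are closed by (9). The function $b-\log(1-|x|^2)$ is smooth wherever $x\ne\xi$, and $T$ is supported on $\Lambda$. Hence $u$ is smooth on $\overline Y$, and
$$\omega=\frac{dt}t\wedge u+\beta,\qquad *\omega=t^a\,\bar*(dt\wedge u+t\beta), \tag{15}$$
with $\beta$ smooth on $\overline Y$.

Suppose $a>0$. Then $*\omega$ is smooth on $\overline Y$ and vanishes on $B$. Since $\delta\omega=-au$, Stokes' formula gives
$$a\int_Y|u|^2=\int_Yd(\bar u\wedge*\omega)=0 .$$
So $u=0$ and $\omega\in\mathcal H$. By (13), $T$ is closed. Thus $C_\Lambda=Z_\Lambda$ when $a>0$.

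Suppose $a=0$. By (10), $*\omega=\pm cu$, so $\omega$ is coclosed. Give $B$ the boundary orientation, and let $u_B$ be the pullback of $u$ to $B$. Since $|dt|_{\bar{\mathbf g}}=1$ on $B$, pulling back the second formula in (15) gives $\star u_B=c'u_B$ with a constant $c'$. Hence
$$\int_B|u_B|^2=c'\int_B\bar u\wedge u=c'\int_Yd(\bar u\wedge u)=0 .$$
So $u_B=0$, which means that $dt\wedge u$ is divisible by $t$. By (15), $\omega\in\mathcal H$.

**Step 3: conclusion.** By Steps 1 and 2 and injectivity of $P$, the map $h$ is injective on $s^{-1}C_\Lambda$, which is the kernel of $s$ in $I_\Lambda$. The space $E\subset\ker h$ is stable under the nilpotent operator $s$ and meets its kernel only in $0$. So $E=0$. Then $sI_\Lambda\subset E$ gives $k_+=1$, and part (i) gives $C_\Lambda\cong H^p(Y,\mathbb C)$.

It remains to treat $Z_\Lambda$ when $a=0$. What we have proved holds for both signs; write $C_\Lambda^\pm$ accordingly. By (10) and (13), an element $T^++T^-$ of $C_\Lambda^+\oplus C_\Lambda^-$ is closed exactly when $P_0T^+=P_0T^-$. By Steps 1 and 2, this holds exactly when $[P_0T^+]=[P_0T^-]$.

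Thus $Z_\Lambda$ corresponds to the diagonal under the isomorphism
$$C_\Lambda^+\oplus C_\Lambda^-\cong H^p(Y,\mathbb C)\oplus H^p(Y,\mathbb C).$$
It follows that $T\mapsto[P_0T]=2[P_0T^+]$ is an isomorphism from $Z_\Lambda$ onto $H^p(Y,\mathbb C)$. ∎
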